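# Squark pair production beyond the threshold region

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve for the coefficient of the highest scale logarithm in squark–antisquark production analytically at every loop order, for all parton channels, velocities and gluino masses. We also derive a closed formula for the squark impact factor. It fixes the leading high-energy logarithm of every scaling function, including the scale independent NNLO one.

## 1. Squark pair production cross section away from threshold

Squark mass limits from the LHC rely on QCD predictions for the pair production rate. The LO and NLO cross sections are given in Ref. [1]. Beyond NLO, the best predictions use the singular NNLO threshold terms [2–4] and NNLL resummation [4,5]. The scale dependent NNLO terms were obtained by numerical convolution in Ref. [2]. Langenfeld [6] gave the scale dependence of the $gg$ and $q\bar q$ channels analytically at one loop, and as a threshold expansion at two loops.

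For top quarks, such expansions have reached three loops [7]. Their leading high-energy logarithms are known to all orders [8,9] and have been used to constrain the NNLO cross section [10]. For squarks we know of no high-energy result beyond NLO [1].

With $m=m_{\tilde q}$, $\rho=4m^2/\hat s$ and $\beta=\sqrt{1-\rho}$, we write
$$
\hat\sigma_{ij}=\frac{\alpha_s^2}{m^2}\sum_{n\ge0}(4\pi\alpha_s)^n\sum_{k=0}^n f^{(nk)}_{ij}L_M^k ,\qquad L_M=\log\frac{\mu^2}{m^2}. \tag{1}
$$
We sum over $2n_f$ degenerate squarks and use pole masses and the $\overline{\rm MS}$ scheme with heavy particles decoupled. Resonant gluino production is subtracted as in Ref. [1].

Our first result, derived in Section 2, is exact in $\beta$ and $m_{\tilde g}$. For every $n$ and every channel, $f^{(nn)}_{ij}$ is a combination, with rational functions as coefficients, of multiple polylogarithms of weight at most $n+1$. Their singular points are
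$$
\beta=0,\ \pm1,\ \pm1/\kappa,\qquad \kappa=\frac{m_{\tilde g}^2-m^2}{m_{\tilde g}^2+m^2}.
$$
We give these functions to all orders, together with a terminating recursion for the coefficients. At two loops we write out the diagonal terms, whose threshold limits are the $f^{(22)}$ of Ref. [6].

Our second result, derived in Section 3, is the coefficient of $\log^{n-1}(1/\rho)$ in every $f^{(nk)}_{ij}$ as $\rho\to0$. For $f^{(2)}=f^{(20)}+f^{(21)}L_M+f^{(22)}L_M^2$ we find, up to bounded terms,
$$
\begin{aligned}
f^{(2)}_{gg}&=\frac{9n_f}{16\pi^3}\Big[\frac{103097}{162000}-\frac{2\pi^2}{405}-\frac{2159}{8100}L_M+\frac{11}{270}L_M^2\Big]\log\frac1\rho,\\
f^{(2)}_{gq}&=\frac{n_f}{4\pi^3}\Big[\frac{234187}{486000}-\frac{2\pi^2}{405}-\frac{2159}{10800}L_M+\frac{11}{360}L_M^2\Big]\log\frac1\rho,\\
f^{(2)}_{qq}&=\frac{n_f}{9\pi^3}\Big[\frac{159083}{486000}-\frac{2\pi^2}{405}-\frac{2159}{16200}L_M+\frac{11}{540}L_M^2\Big]\log\frac1\rho .
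\end{aligned}\tag{2}
$$
The last line holds for any pair of quarks or antiquarks. At the next order we find, for example,
$$
f^{(30)}_{gg}=\frac{27n_f}{128\pi^5}\Big[\frac{1254062}{455625}-\frac{2809\pi^2}{97200}-\frac{94}{405}\zeta_3\Big]\log^2\rho+O(\log\rho). \tag{3}
$$
Thus $f^{(20)}$ grows at high energy in every channel, with a positive coefficient that does not depend on the gluino mass. Threshold approximations proportional to the Born cross section vanish in this limit.

We do not obtain $f^{(20)}$ or $f^{(21)}$ analytically at intermediate energies, and we present no hadronic cross sections. For TeV squarks at the LHC the threshold region remains the most important one.

## 2. Analytical formulae for the scale dependence

We use the abbreviations
$$
a=\frac{m_{\tilde g}^2}{m^2}-1,\qquad \lambda=\frac{\kappa^2}{1-\kappa^2}=\frac{a^2}{4(1+a)},\qquad w=\frac{1+a}{a},\qquad p=1+\frac{a\rho}{2},
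$$
$$
L_0=-\log\rho,\quad L_2=\log\frac{1+\beta}{1-\beta},\quad L_3=\log\frac{4\beta^2}{\rho},\quad L_a=\log\frac{1+\kappa\beta}{1-\kappa\beta},\quad L_b=\log\frac{1+\lambda\rho}{\rho}.
$$
We take $a>-1$. The case $a=0$ follows by continuity. The Born functions $F_{ij}=f^{(00)}_{ij}/\rho$ are [1,2]
$$
F_{gg}=\frac{\pi n_f}{192}G,\qquad F_{q_i\bar q_j}=\frac\pi9T+\delta_{ij}\frac{\pi}{27}(n_fS+I),
$$
$$
\begin{aligned}
G&=(10+31\rho)\beta-\rho(16+\rho)L_2, & S&=\beta^3,\\
T&=p(L_2-L_a)-2\beta+\frac{\beta}{1+\lambda\rho}, & I&=p\beta-\tfrac12(1+a)\rho(1+\lambda\rho)(L_2-L_a).
\end{aligned}\tag{4}
$$

Let $D$ and $J_i$ denote Mellin convolution with $[1/(1-z)]_+$ and $z^i$. These operators commute. They multiply the moment $\int_0^1d\rho\,\rho^{N-1}F$ by $-S_1(N-1)$ and $1/(N+i)$, where $S_1$ is the harmonic sum. We set $J=J_0=\int_\rho^1d\rho'/\rho'$, so that $J_i=\rho^iJ\rho^{-i}$. The LO splitting functions, in units of $\alpha_s/4\pi$, are
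$$
\begin{aligned}
P_{gg}&=4C_A\hat g+\beta_0, & \hat g&=D+J_{-1}-2J_0+J_1-J_2,\\
P_{qq}&=C_F(4\hat q+3), & \hat q&=D-\tfrac12(J_0+J_1),\\
P_{gq}&=C_F(4J_{-1}-4J_0+2J_1), & P_{qg}&=J_0-2J_1+2J_2,
\end{aligned}
$$
with $\beta_0=11-2n_f/3$. Put $(\mathcal PF)_{ij}=P_{ki}F_{kj}+P_{kj}F_{ik}$. The highest power of $L_M$ in the renormalisation group equation gives
$$
f^{(nn)}=\frac{\rho}{n!\,(16\pi^2)^n}\prod_{k=2}^{n+1}(k\beta_0-\mathcal P)\,F . \tag{5}
$$

### 2.1 All orders

We turn recurrences in $N$ into iterated integrals, a strategy familiar from binomial sums [11]. Define
$$
V_0=\frac1\beta,\qquad Z_0=\frac{\kappa\rho}{\beta(1-\kappa^2\beta^2)},\qquad V_k=D^kV_0,\qquad Z_k=D^kZ_0 .
$$
Since $JV_0=L_2$ and $JZ_0=L_a$, Eq. (4) reads
$$
\begin{aligned}
G&=[10+\rho(21-16J)-\rho^2(31+J)]V_0,\qquad S=(1-\rho)^2V_0,\\
T&=pJ(V_0-Z_0)+(2\rho-1)V_0-Z_0/\kappa,\\
I&=p(1-\rho)V_0-\tfrac12(1+a)\rho(1+\lambda\rho)J(V_0-Z_0).
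\end{aligned}\tag{6}
$$
Multiplication by $\rho$ shifts $N$ by one. Hence, for $j\ge1$,
$$
J_i\rho^j=\rho^jJ_{i-j},\qquad D\rho^j=\rho^j(D+J_{-1}+\dots+J_{-j}),\qquad \rho D=(D-J)\rho. \tag{7}
$$

Introduce the formal series $V=e^{tD}V_0$, $Z=e^{tD}Z_0$, $W=\beta V=\sum_k W_kt^k/k!$ and
$$
\tau=\frac{1-e^{-tJ}}{J}=\sum_{j\ge1}\tau_jJ^{j-1},\qquad \tau_j=-\frac{(-t)^j}{j!}.
$$
The starting functions satisfy $(1+\frac12J)\rho V_0=V_0$ and $(1+\lambda\rho)Z_0=(\lambda/\kappa)\rho V_0$. Applying $e^{t(D-J)}$ and using Eq. (7), we get
$$
\beta W=\tfrac12J\rho V+J\tau V,\qquad (1+\lambda\rho)Z=\frac\lambda\kappa\rho V+\tau JZ. \tag{8}
$$
We differentiate the first equation, using $J\rho V=2\int_0^\beta W d\beta$ and $dL_0=\beta\,dL_2=\beta^2dL_3$. We multiply the second by $dL_b=dL_0/(1+\lambda\rho)$. This gives
$$
dW=(\tau V)\,dL_2,\qquad d(JZ)=W\,dL_a+(\tau JZ)\,dL_b . \tag{9}
$$

Let $\mathcal I_xF=\int_0^\beta F\,dL_x$, regularised by $\mathcal I_3L_3^k=L_3^{k+1}/(k+1)$. Then $J=\mathcal I_0$ and $JV=\mathcal I_2W$. Order by order in $t$, Eq. (9) implies $W\to c(t)e^{tL_3}$ as $\beta\to0$, while $JZ\to0$.

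The constant $c(t)$ is fixed at large $N$. There the moments of $V$ behave as $e^{-\gamma_Et}\Gamma(\frac12)N^{-t-1/2}$, and those of $\beta^{2t-1}$ as $\Gamma(\frac12+t)N^{-t-1/2}$. Iterating Eq. (9), we obtain
$$
\boxed{
\begin{aligned}
W&=\frac{4^{-t}e^{-\gamma_Et}\,\Gamma(\frac12)}{\Gamma(\frac12+t)}\sum_{l\ge0}\Big(t\,\mathcal I_3+\sum_{j\ge2}\tau_j\,\mathcal I_2\mathcal I_0^{\,j-2}\mathcal I_2\Big)^l\,1,\\
JZ&=\sum_{l\ge0}\Big(\sum_{j\ge1}\tau_j\,\mathcal I_b\mathcal I_0^{\,j-1}\Big)^l\,\mathcal I_aW .
\end{aligned}}\tag{10}
$$
Only finitely many terms contribute at each order in $t$. The five forms $dL_x$ are logarithmic, with finite poles only at $\beta=0,\pm1,\pm1/\kappa$. So for $r\ge1$ the functions
$$
A_{rk}=J^rV_k,\qquad C_{rk}=J^rZ_k,\qquad B_{rk}=A_{rk}-C_{rk}
$$
are multiple polylogarithms [12] of weight $r+k$. The functions with $r=0$ are $V_k=W_k/\beta$ and $Z_k$, which follows from Eq. (8).

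It remains to reduce Eq. (5) to these functions. Let $\mathcal M_d$ be the span of $\rho^jJ^rV_k$ and $\rho^jJ^rZ_k$ with $j\in\mathbb Z$ and $r+k\le d$. We have
$$
\begin{aligned}
J\rho^jJ&=(J\rho^j-\rho^jJ)/j\qquad(j\ne0),\\
(j+\tfrac12)J\rho^{j+1}V-jJ\rho^jV&=\rho^j(1-\rho)V-J\rho^j\tau V,\\
\lambda J\rho^{j+1}Z+J\rho^jZ&=\frac\lambda\kappa J\rho^{j+1}V+J\rho^j\tau JZ .
\end{aligned}\tag{11}
$$
The first line is integration by parts. The second follows by differentiating $\rho^j\beta W$, and the third follows from Eq. (8).

The first line reduces $J\rho^jJ^r$ to the case $r=0$. The other two move $j$ to zero in unit steps from either side, and the coefficient by which one divides never vanishes. Since $\tau=O(t)$, their last terms contain only lower values of $k$. Induction on $k$, and then on $|j|$, gives $J_i\mathcal M_d\subset\mathcal M_{d+1}$.

The Born functions (6) lie in $\mathcal M_1$. By Eq. (7), each factor $D$ in Eq. (5) either reaches $V_0$ or $Z_0$, or is replaced by some $J_i$. Therefore
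$$
f^{(nn)}_{ij}\in\mathcal M_{n+1}\qquad\text{for all } n,i,j ,
$$
with coefficients determined by Eqs. (7) and (11). This proves the first result.

### 2.2 Two loops

Let $F_\Sigma=\sum_jF_{q_i\bar q_j}$, $E=P_{gq}F_{gg}+P_{qg}F_\Sigma$ and $\Phi=(16\pi^2)^2f^{(22)}/\rho$. Equation (5) becomes
$$
\begin{aligned}
\Phi_{gg}&=[32C_A^2\hat g^2-4C_A\beta_0\hat g]F_{gg}+2n_fP_{qg}E,\\
\Phi_{q_i\bar q_j}&=[32C_F^2\hat q^2-4C_F(5\beta_0-12C_F)\hat q+3(\beta_0-3C_F)(\beta_0-2C_F)]F_{q_i\bar q_j}+P_{gq}E,\\
\Phi_{gq}&=\tfrac12(3P_{gg}+P_{qq}-5\beta_0)P_{gq}F_{gg}+\tfrac12(P_{gg}+3P_{qq}-5\beta_0)P_{qg}F_\Sigma,\\
\Phi_{q_iq_j}&=P_{gq}E .
\end{aligned}\tag{12}
$$
At threshold the terms with $E$ are $O(\beta^5)$, and $\Phi_{gq}=O(\beta^3\log\beta)$. They are covered by Eq. (11), but we do not expand them here.

For the other terms we insert Eq. (6) and move the powers of $\rho$ to the left with Eq. (7). We then use $J_iJ_j=(J_i-J_j)/(j-i)$ for $i\neq j$, followed by Eq. (11). The basic integrals are listed below. One obtains $J\rho^jV_1$ from $J\rho^jV_0$ by replacing $\beta\to\beta L_3$ and $L_2\to A_{11}$, and adding $\delta_j$.

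| $j$ | $J\rho^jV_0$ | $\delta_j$ |
|---|---|---|
| $-2$ | $\frac{2+3\rho}{4\rho^2}\beta+\frac38L_2$ | $-\frac{2+9\rho}{8\rho^2}\beta-\frac9{16}L_2$ |
| $-1$ | $\beta/\rho+\frac12L_2$ | $-\beta/\rho-\frac12L_2$ |
| $1$ | $2\beta$ | $-2L_2$ |
| $2$ | $\frac23(2+\rho)\beta$ | $-\frac43(\beta+L_2)$ |
| $3$ | $\frac2{15}(8+4\rho+3\rho^2)\beta$ | $-\frac4{15}[(6+\rho)\beta+4L_2]$ |

For gluon fusion, with $g_1=\frac1{90}(352/\rho+2606-14763\rho)$ and $g_2=-20+34\rho+\frac{127}{12}\rho^2$, the result is
$$
\begin{aligned}
\hat gG={}&(10+31\rho)\beta L_3-\rho(16+\rho)A_{11}-\rho(16-\rho)A_{20}+g_2L_2+g_1\beta,\\[1mm]
\hat g^2G={}&(10+31\rho)\beta W_2-\rho(16+\rho)(A_{12}+A_{30})-2\rho(16-\rho)A_{21}\\
&+2g_1\beta L_3+2g_2A_{11}+\big(40+42\rho-\tfrac{149}{12}\rho^2\big)A_{20}\\
&-\big(\tfrac{176}{45\rho}+76+91\rho+\tfrac{1297}{24}\rho^2\big)L_2+\big(-\tfrac{17156}{675\rho}+\tfrac{109339}{1350}+\tfrac{275699}{300}\rho\big)\beta .
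\end{aligned}\tag{13}
$$
For the quark channel we find
$$
\begin{aligned}
\hat qS={}&\beta^3L_3+\tfrac14(3\rho-2)L_2+\tfrac16(8\rho-11)\beta,\\[1mm]
\hat q^2S={}&\beta^3W_2+\tfrac13(8\rho-11)\beta L_3+\tfrac18(3\rho-2)(4A_{11}-A_{20})\\
&+\tfrac18(20-19\rho)L_2+\tfrac1{36}(127-64\rho)\beta,
\end{aligned}\tag{14}
$$
$$
\begin{aligned}
\hat qT={}&p\big(B_{11}-\tfrac12B_{20}-\tfrac12B_{10}\big)+\frac{\beta L_3-L_a/\kappa}{1+\lambda\rho}-2\beta L_3+2\beta\\
&+\tfrac12L_2+\big(\tfrac32+\tfrac2a\big)L_a-\frac{\rho}{4w}(L_2+L_a),\\[1mm]
\hat q^2T={}&p\big(B_{12}-B_{21}+\tfrac14B_{30}-B_{11}+\tfrac12B_{20}+\tfrac78B_{10}\big)+\frac{\beta W_2-(2C_{11}-C_{20})/\kappa}{1+\lambda\rho}\\
&-\frac{\rho}{2w}\big[A_{11}+C_{11}-\tfrac14(A_{20}+C_{20})-\tfrac58(L_2+L_a)\big]\\
&+A_{11}-\tfrac14A_{20}+\big(3+\tfrac4a\big)C_{11}-\big(\tfrac74+\tfrac2a\big)C_{20}\\
&-\tfrac18(25-\rho)L_2-\big(\tfrac78+\tfrac1{2a}\big)L_a-2\beta W_2+4\beta L_3-\tfrac{13}4\beta,
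\end{aligned}\tag{15}
$$
$$
\begin{aligned}
\hat qI={}&p\beta L_3-\tfrac12(1+a)\rho\big[(1+\lambda\rho)B_{11}-\tfrac12B_{20}-\big(\tfrac12+\tfrac34\lambda\rho\big)B_{10}\big]\\
&-\tfrac12w\big(w+\tfrac12a\rho\big)L_a-\tfrac14[2-(1-a)\rho]L_2+\big(\tfrac1{2a}-\tfrac54-\tfrac38a\rho\big)\beta,\\[1mm]
\hat q^2I={}&p\beta W_2-\tfrac12(1+a)\rho\big[(1+\lambda\rho)B_{12}-B_{21}+\tfrac14B_{30}\\
&\qquad\qquad-\big(1+\tfrac32\lambda\rho\big)B_{11}+\tfrac12B_{20}+\big(\tfrac34+\tfrac9{16}\lambda\rho\big)B_{10}\big]\\
&-w\big(w+\tfrac12a\rho\big)\big(C_{11}-\tfrac34C_{20}\big)-\tfrac18[2-(1-a)\rho](4A_{11}-A_{20})\\
&+\tfrac18[7w^2+(1+a)\rho]L_a+\tfrac18\big[13-\tfrac6a+(5a-3)\rho\big]L_2\\
&+\big(\tfrac1a-\tfrac52-\tfrac34a\rho\big)\beta L_3+\big(\tfrac{31}{16}-\tfrac{11}{8a}+\tfrac9{32}a\rho\big)\beta .
\end{aligned}\tag{16}
$$
With $[x\,y\cdots]=\mathcal I_x\mathcal I_y\cdots1$, the functions from Eq. (10) are
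$$
\begin{aligned}
W_2&=L_3^2-\tfrac12L_2^2-\tfrac12\pi^2,\\
A_{10}&=L_2,\qquad A_{11}=[2\,3],\qquad A_{12}=2[2\,3\,3]-[2\,2\,2]-\tfrac12\pi^2L_2,\\
C_{10}&=L_a,\qquad C_{11}=[a\,3]+[b\,a],\\
C_{12}&=2[a\,3\,3]-[a\,2\,2]+2[b\,a\,3]+2[b\,b\,a]-[b\,0\,a]-\tfrac12\pi^2L_a .
\end{aligned}
$$
Raising $r$ by one applies $\mathcal I_0$.

These formulae can be checked in three ways.

- **Threshold.** At order $\beta$, the first and second powers of $\hat g$ and $\hat q$ multiply the Born term by $L_3-2$ and by $L_3^2-4L_3+8-\pi^2/2$. Equation (12) then reproduces both expansions of $f^{(22)}$ in Ref. [6].
- **Moments.** The $N=1$ moments of $\hat q^2S$, $\hat q^2T$ and $\hat q^2I$ equal $(3/4)^2$ times the Born moments for all $a$, as they must. The $N=2$ moment of $\hat g^2G$ has the required factor $(11/12)^2$.
- **One loop.** The terms of weight at most one agree with Eqs. (4) and (5) of Ref. [6], except in the last curly bracket of its Eq. (5). There we find the opposite sign for the terms with denominator $4a+4+a^2\rho$, and $a^4\rho^2$ in place of $a^4\rho$. Our sign is needed for the threshold logarithm to be proportional to the Born term.

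## 3. Analytical formulae for the high-energy limit

In this section we set $m=1$, and auxiliary symbols are defined anew. Let $\sigma^*$ be the Born cross section for two off-shell gluons with momenta $k_i=n_i+k_{i\perp}$ and polarisations $n_i/|\mathbf k_i|$, where $n_i^2=0$ and $\nu=2n_1\cdot n_2$. The impact factor is
$$
h(\gamma_1,\gamma_2)=\frac{\gamma_1\gamma_2}{\alpha_s^2}\int\prod_{i=1,2}\frac{d^2\mathbf k_i}{\pi}(\mathbf k_i^2)^{\gamma_i-1}\int\frac{d\nu}{\nu}\,\sigma^* .
$$

We use $k_T$ factorisation [8] in the form of Eq. (3.20) of Ref. [9]. Put $\gamma=\gamma_1+\gamma_2$ and $H=h\,R(\gamma_1)R(\gamma_2)e^{-\gamma L_M}$. The terms $(\alpha_s/\omega)^n$, $n\geq1$, of $f_{ij}(\omega)=\int_0^1d\rho\,\rho^{\omega-1}\hat\sigma_{ij}/\alpha_s^2$ are then given by
$$
\begin{aligned}
f_{gg}&=H(\gamma_s,\gamma_s),\qquad f_{gq}=\frac{C_F}{C_A}\big[H(\gamma_s,\gamma_s)-H(\gamma_s,0)\big],\\
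f_{qq}&=\frac{C_F^2}{C_A^2}\big[H(\gamma_s,\gamma_s)-2H(\gamma_s,0)+H(0,0)\big].
\end{aligned}\tag{17}
$$
Here $\gamma_s=x+2\zeta_3x^4+\dots$, with $x=C_A\alpha_s/(\pi\omega)$, is the BFKL anomalous dimension. The $\overline{\rm MS}$ factor is $R(\gamma)=1+\frac83\zeta_3\gamma^3+\dots$. Both are given to all orders in Eqs. (2.17) and (2.28) of Ref. [9].

Gluino exchange does not contribute at this accuracy. The quark Born terms are $O(\rho\log\rho)$, so their moments are regular at $\omega=0$. Connecting them to a gluon ladder costs a power of $\alpha_s$ without a pole.

### 3.1 The amplitude

Let the squark have momentum $P=zn_1+yn_2+P_\perp$, and the antisquark $\bar P$. We define
$$
\bar z=1-z,\quad \xi=z-\tfrac12,\quad \mathbf q=\mathbf k_1+\mathbf k_2,\quad \mathbf l=\mathbf P-z\mathbf q,\quad \mathbf l'=\mathbf l+z\mathbf k_2 .
$$
The squared pair mass is $M^2=(\mathbf l^2+1)/(z\bar z)=\nu-\mathbf q^2$. Let $v=\sqrt{1-4/M^2}$, and let $\langle\cdot\rangle$ be the angular average in the pair rest frame. Then
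$$
\int dM^2\,v\,\langle X\rangle=\int\frac{dz\,d^2\mathbf l}{\pi z\bar z}X,\qquad \langle\xi^2\rangle=\frac{v^2}{12},\qquad\langle\xi\,\mathbf l\rangle=0 .
$$

Let $t_1,t_2$ be the colour matrices of the two gluons. Up to a phase, the amplitude is $g^2\nu\,(t_1t_2\,b+t_2t_1\,\bar b)/(|\mathbf k_1||\mathbf k_2|)$, where $\bar b$ is $b$ with $P\leftrightarrow\bar P$, and
$$
b=u+c,\qquad u=\frac{y\bar z\nu}{1-(P-k_1)^2}-\frac12,\qquad c=-\frac{C\cdot(P-\bar P)}{2M^2}.
$$
The term $u$ contains squark exchange and the contact vertex. The term $c$ is $s$-channel gluon exchange with the Lipatov vertex [13],
$$
C=\Big(1-\frac{2\mathbf k_1^2}{\nu}\Big)n_1-\Big(1-\frac{2\mathbf k_2^2}{\nu}\Big)n_2-k_{1\perp}+k_{2\perp}.
$$
It obeys $C\cdot(k_1+k_2)=0$ and $-C^2=M^2+4\mathbf k_1^2\mathbf k_2^2/\nu$. The mass-shell conditions give
$$
\begin{aligned}
u&=\phi(\mathbf l')-\xi,\qquad \phi(\mathbf l')=\frac{2z\bar z\,(\mathbf k_1\cdot\mathbf l'+\xi\mathbf k_1^2)}{\mathbf l'^2+\epsilon^2},\qquad \epsilon^2=1+z\bar z\mathbf k_1^2,\\
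c&=\xi-\frac{2\mathbf k_1\cdot\mathbf l-(y-z)\mathbf k_1^2}{M^2}.
\end{aligned}\tag{18}
$$
Both $u$ and $c$ are invariant under the map $\mathcal S$ that exchanges $1\leftrightarrow2$ and $P\leftrightarrow\bar P$. By Eq. (18), $b$ vanishes at $\mathbf k_1=0$, and hence also at $\mathbf k_2=0$, as gauge invariance requires.

We average over colours, divide by the flux $2\nu$ and sum over the $2n_f$ squarks. This gives
$$
h=\frac{\pi n_f}{2(N_c^2-1)}\Big(2N_c\,\mathcal T[b^2]-\frac1{N_c}\mathcal T[(b+\bar b)^2]\Big), \tag{19}
$$
$$
\mathcal T[X]=\gamma_1\gamma_2\int\prod_i\frac{d^2\mathbf k_i}{\pi}(\mathbf k_i^2)^{\gamma_i-2}\int dM^2\,v\,\langle X\rangle .
$$
The integrals below converge for $\gamma_i>0$ and $\gamma<1$. We abbreviate $\mathcal G=\Gamma(1+\gamma_1)\Gamma(1+\gamma_2)\Gamma(1-\gamma)$.

### 3.2 The Abelian term

We have $b+\bar b=\phi(\mathbf l')-\phi(\mathbf l'-\mathbf k_2)$. As in the dipole picture [14], we Fourier transform from $\mathbf l'$ to $\mathbf r$. After averaging over the direction of $\mathbf k_1$, the squared modulus is
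$$
(z\bar z)^2\big[2\mathbf k_1^2\epsilon^2K_1^2(\epsilon r)+4\xi^2\mathbf k_1^4K_0^2(\epsilon r)\big]\,|1-e^{i\mathbf k_2\cdot\mathbf r}|^2 .
$$
We use the standard integrals
$$
\int\frac{d^2\mathbf k_2}{\pi}(\mathbf k_2^2)^{\gamma_2-2}|1-e^{i\mathbf k_2\cdot\mathbf r}|^2=\frac{2\Gamma(\gamma_2)\,(r^2/4)^{1-\gamma_2}}{(1-\gamma_2)\Gamma(2-\gamma_2)},
$$
$$
\int_0^\infty dr^2\Big(\frac{r^2}4\Big)^{s-1}K_n^2(r)=\frac{\Gamma(s+n)\Gamma^2(s)\Gamma(s-n)}{\Gamma(2s)} .
$$
The $\mathbf k_1$ integral is then a Beta function, and
$$
\begin{aligned}
\mathcal T[(b+\bar b)^2]&=2\mathcal G\,\frac{\Gamma(1-\gamma_2)\Gamma(2-\gamma_2)}{\Gamma(4-2\gamma_2)}\int_0^1\frac{dz}{(z\bar z)^{\gamma_1}}\big[2(2-\gamma_2)z\bar z+4\gamma_1\xi^2\big]\\
&=4\mathcal G\,(2-\gamma+\gamma_1\gamma_2)\prod_i\frac{\Gamma(1-\gamma_i)\Gamma(2-\gamma_i)}{\Gamma(4-2\gamma_i)} .
\end{aligned}\tag{20}
$$

### 3.3 The non-Abelian term

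The difficulty here is that $y$ brings the extra denominator $\nu$ into the interference $2uc$. We remove it with the symmetry $\mathcal S$, which sends $\xi$ to $\frac12-y$.

The combination $[(y-\frac12)\mathbf k_1^2-\xi\mathbf k_2^2]/M^2$ equals $-(1+\mathcal S)\,\xi\mathbf k_2^2/M^2$. Its difference from $c$ is therefore invariant, and by Eq. (18) it does not contain $y$. Hence
$$
2c=(1+\mathcal S)\Big(\xi-\frac{Q}{M^2}\Big),\qquad Q=2\mathbf k_1\cdot\mathbf l+\xi(\mathbf k_1^2+\mathbf k_2^2),
$$
$$
u^2+2uc=(1+\mathcal S)\Big[\frac{\phi^2-\xi^2}2-\frac{(\phi-\xi)Q}{M^2}\Big].
$$
We take the angular average and add $\langle c^2\rangle=-C^2v^2/(12M^2)$. The result is
$$
\langle b^2\rangle=\frac{v^2\mathbf k_1^2\mathbf k_2^2}{3M^2\nu}+(1+\mathcal S)U,\qquad U=\Big\langle\frac{\phi^2}2-\frac{\phi Q}{M^2}\Big\rangle+\frac{v^2\mathbf k_1^2}{6M^2}. \tag{21}
$$

In the first term we integrate over $\mathbf k_1$ at fixed $\mathbf q$, then over $\mathbf q$, and then over $M^2$. The three integrals give the factors
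$$
\frac{\Gamma(\gamma_1)\Gamma(\gamma_2)\Gamma(1-\gamma)}{\Gamma(1-\gamma_1)\Gamma(1-\gamma_2)\Gamma(\gamma)},\qquad \Gamma(\gamma)\Gamma(1-\gamma),\qquad \frac{2\Gamma(1-\gamma)\Gamma(3-\gamma)}{\Gamma(6-2\gamma)}. \tag{22}
$$

At $\mathbf k_2=0$ both $b$ and $\mathcal SU$ vanish, so $U$ vanishes too. We may therefore subtract from the integrand of $U$ its value at $\mathbf k_2=0$, at fixed $z$ and $\mathbf l$. The last term of $U$ cancels. The $\phi^2$ term integrates to zero, because it changes only by a shift of $\mathbf l$ and falls like $1/\mathbf l^2$.

In the remaining term we average over the direction of $\mathbf k_1$:
$$
\phi Q\to\frac{2z\bar z\,\mathbf k_1^2\,[\mathbf l\cdot\mathbf l'+\xi^2(\mathbf k_1^2+\mathbf k_2^2)]}{\mathbf l'^2+\epsilon^2}.
$$
We combine the two denominators with a Feynman parameter $x$. With $\bar x=1-x$, $X=xz\bar z\mathbf k_1^2$, $Y=x\bar xz^2\mathbf k_2^2$ and $\Omega=1+X+Y$, the $\mathbf l$ integral gives
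$$
\int dM^2\,v\,U=2\mathbf k_1^2\int_0^1dz\,dx\;z\bar z\Big[\log\frac{\Omega}{1+X}+\frac{Y-\xi^2\mathbf k_2^2}{\Omega}+\frac{\xi^2\mathbf k_1^2\,Y}{\Omega(1+X)}\Big].
$$
With the measure $\gamma_1\gamma_2X^{\gamma_1-1}Y^{\gamma_2-2}dX\,dY$, the functions $\log\frac{\Omega}{1+X}$, $\frac Y\Omega$ and $\frac{XY}{\Omega(1+X)}$ integrate to $\frac{\mathcal G}{1-\gamma_2}$, $\mathcal G$ and $\frac{\gamma_1\mathcal G}{1-\gamma_2}$. Thus
$$
\begin{aligned}
\mathcal T[U]&=2\mathcal G\int_0^1dz\,dx\;\frac{z\bar z\,(x\bar xz^2)^{1-\gamma_2}}{(xz\bar z)^{\gamma_1}}\Big[\frac{2-\gamma_2}{1-\gamma_2}-\frac{\xi^2}{x\bar xz^2}+\frac{\gamma_1\xi^2}{(1-\gamma_2)xz\bar z}\Big]\\
&=2\mathcal G\,\frac{\Gamma(1-\gamma)\Gamma(1-\gamma_1)\Gamma(1-\gamma_2)}{\Gamma(6-2\gamma)}\,\Pi(\gamma_1,\gamma_2).
\end{aligned}\tag{23}
$$
All the integrals are Beta functions. Term by term they give
$$
\Pi=(2-\gamma_2)(1-\gamma)(1-\gamma_1)-(1-\gamma_1)\big(\gamma_2^2+1-\tfrac\gamma2\big)+\gamma_1\big((1-\gamma_2)^2+1-\tfrac\gamma2\big).
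$$
The term $\mathcal SU$ exchanges $\gamma_1$ and $\gamma_2$, and $\Pi(\gamma_1,\gamma_2)+\Pi(\gamma_2,\gamma_1)=(1-\gamma)(2-\gamma)$.

### 3.4 The impact factor

Combining Eqs. (19)–(23), we obtain
$$
\boxed{
\begin{aligned}
h=\frac{2\pi n_f\,\mathcal G}{N_c^2-1}\bigg\{&N_c\frac{\Gamma(3-\gamma)}{\Gamma(6-2\gamma)}\Big[\Gamma(1-\gamma_1)\Gamma(1-\gamma_2)+\frac{\Gamma^2(1-\gamma)}{\Gamma(1-\gamma_1)\Gamma(1-\gamma_2)}\Big]\\
&-\frac{2-\gamma+\gamma_1\gamma_2}{N_c}\prod_{i=1,2}\frac{\Gamma(1-\gamma_i)\Gamma(2-\gamma_i)}{\Gamma(4-2\gamma_i)}\bigg\}.
\end{aligned}}\tag{24}
$$
This is the scalar counterpart of the heavy-quark formula of Ball and Ellis [9]. For $N_c=3$ its expansion is
$$
\frac{h}{\pi n_f}=\frac{11}{540}+\frac{2159}{32400}\gamma+\frac{4694}{30375}(\gamma_1^2+\gamma_2^2)+\Big(\frac{159083}{486000}-\frac{2\pi^2}{405}\Big)\gamma_1\gamma_2+\dots
$$
The coefficient of $\gamma_s^3$ in $h(\gamma_s,\gamma_s)/(\pi n_f)$ is $\frac{1254062}{455625}-\frac{2809\pi^2}{97200}-\frac{46}{135}\zeta_3$. We insert these expansions into Eq. (17) and invert with $\omega^{-n}\to\log^{n-1}(1/\rho)/(n-1)!$. This yields Eqs. (2) and (3), and further expansion yields every higher order.

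There is an independent check at each of the first three orders.

- **LO.** The value $h(0,0)=11\pi n_f/540$ equals $\int_0^1d\rho\,F_{gg}$, since $\int_0^1d\rho\,G=176/45$.
- **NLO.** For $n_f=5$ we get $f^{(10)}_{gg}\to2159/(4320\pi)$ and $f^{(11)}_{gg}\to-11/(72\pi)$. These are the high-energy limits given in Ref. [1].
- **NNLO.** The double poles of Eq. (12) at $N=1$ reproduce all three $L_M^2$ coefficients in Eq. (2). For gluon fusion this can be read off from Eq. (13), where $\rho\,\hat g^2G\to\frac{176}{45}\log(1/\rho)$.

## References

1. W. Beenakker, R. Höpker, M. Spira and P. M. Zerwas, Nucl. Phys. B492 (1997) 51, hep-ph/9610490.
2. U. Langenfeld and S. Moch, Phys. Lett. B675 (2009) 210, arXiv:0901.0802.
3. M. Beneke, M. Czakon, P. Falgari, A. Mitov and C. Schwinn, arXiv:0911.5166.
4. M. Beneke, J. Piclum, C. Schwinn and C. Wever, arXiv:1607.07574.
5. W. Beenakker et al., arXiv:1110.2446 and arXiv:2404.18837.
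6. U. Langenfeld, arXiv:0908.3567.
7. J. Piclum and C. Schwinn, arXiv:1801.05788.
8. S. Catani, M. Ciafaloni and F. Hautmann, Nucl. Phys. B366 (1991) 135; J. C. Collins and R. K. Ellis, Nucl. Phys. B360 (1991) 3.
9. R. D. Ball and R. K. Ellis, JHEP 05 (2001) 053, hep-ph/0101199.
10. S. Moch, P. Uwer and A. Vogt, arXiv:1203.6282.
11. J. Ablinger, J. Blümlein, C. G. Raab and C. Schneider, arXiv:1407.1822.
12. A. B. Goncharov, Math. Res. Lett. 5 (1998) 497; E. Remiddi and J. A. M. Vermaseren, hep-ph/9905237.
13. L. N. Lipatov, Sov. J. Nucl. Phys. 23 (1976) 338.
14. N. N. Nikolaev and B. G. Zakharov, Z. Phys. C49 (1991) 607.
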